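\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Short proofs of rapid mixing for colourings of graphs of bounded treewidth and chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Glauber dynamics samples a colouring of a graph by repeatedly changing the colour of one random vertex. Heinrich proved that it mixes in polynomial time on two classes of graphs with unbounded degree. We give short and elementary proofs of both results. For a graph with $n$ vertices and maximum degree $\Delta$, the mixing time is:
\begin{itemize}
\item $n^{\bigO(t^2)}$ if the graph has treewidth $t$ and each vertex $v$ has a list of at least $\deg(v)+2$ colours, where Heinrich's bound was $n^{\bigO(t^3)}$;
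\item $n^{\bigO(1+\log(1+1/\varepsilon))}$ if the graph is chordal and there are at least $(1+\varepsilon)(\Delta+1)$ colours.
\end{itemize}
The first bound rests on a single counting inequality, which shows that two independent random colourings leave many common colours available at a vertex.
\end{abstract}

\section{Introduction}

One of the easiest ways to produce a random colouring of a graph is to start from any colouring and to make random legal changes, one vertex at a time. This Markov chain is the Glauber dynamics. With $k\geq\Delta+2$ colours its distribution tends to the uniform one, and it is useful as a sampler when the number of steps needed, the mixing time, is polynomial. This paper is about graphs with a tree-like structure, for which we show that polynomial mixing takes very little work to prove, however large the degrees are.

\paragraph{Known results}
For general graphs, Jerrum~\cite{Jer95} proved polynomial mixing for $k>2\Delta$, and Vigoda~\cite{Vig00} for $k>11\Delta/6$. Recently, Boban et al.~\cite{BCF26} obtained optimal mixing for $k\geq(1+\delta)\Delta$ and large $\Delta$, and Mizgerd~\cite{Miz26} obtained polynomial mixing for all $k\geq\Delta+2$. (Both papers report an independent solution of the case $k\geq\Delta+2$ by Shao and Shi.) For ordinary colourings, Mizgerd's theorem is stronger than anything proved here. Its proof takes about thirty pages, and the shorter argument in the same paper gives a relaxation time of $n\Delta^{\bigO(\log\Delta)}$, which is not a polynomial bound for unbounded degrees.

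On graphs of treewidth $t$, polynomial mixing was first known for bounded degree~\cite{BKMP05}, and for $(1+\varepsilon)(\Delta+1)$ colours~\cite{Var18}. Heinrich~\cite{Hei20} removed both restrictions, proving the bound $n^{\bigO(t^3)}$ for lists of size at least $\deg(v)+2$. He also proved the result on chordal graphs stated in the abstract. Eppstein and Frishberg~\cite{EF23} gave another proof for bounded treewidth and bounded degree. Chen~\cite{Che23} then found a simple one, which factorises the variance along separators, but its bound $n^{\bigO(t\Delta)}$ again needs bounded degree.

\paragraph{Our contribution}
Our main result is a short proof of Heinrich's theorem on treewidth, for arbitrary degrees and lists, with exponent $\bigO(t^2)$. As in~\cite{Hei20}, we remove the vertices of a balanced separator one by one, and we express the recursion with variances as in~\cite{Che23}. The difficulty is to show that removing a vertex costs a factor which does not depend on its degree. For this, \cite{Hei20} uses an optimisation lemma, a count of colourings proved first for stars, an upper bound on the marginals, a classification of pairs of colours, the projection/restriction theorem, and two comparisons of Markov chains.

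We need none of these. If $p_c$ is the probability that the colour $c$ does not appear in a random list colouring of a graph $H$, then a few lines show that
\[
\prod_c p_c\geq 4^{-|V(H)|-|E(H)|}.
\]
We apply this to the neighbourhood of a vertex, which spans few edges. It follows that two independent colourings have, on average, a constant fraction of the list available in common at this vertex, and the cost of removing the vertex can be read off directly. Expanding $p_c$ as a telescoping product and passing through an intermediate colour are both ideas present in~\cite{Hei20}. Conditioning outside a neighbourhood and averaging over colours by convexity is a standard device for locally sparse graphs~\cite{Mol19,PH21}. The saving comes from combining these ideas so that no individual colour ever has to be controlled.

We also reprove the result on chordal graphs, independently of the first one. Here we keep Heinrich's plan, which is to simulate an exchange of two colours by moving separator vertices to spare colours. We exchange colours on fixed sets of vertices, rather than on Kempe chains. An induction then replaces the path decomposition and the canonical paths, and a decomposition of the variance replaces the coupling. Related arguments appear in~\cite{Miz26}, where vertices of two-coloured trees are also moved to spare colours, and in~\cite{WYZ26}, where entropy is decomposed along an elimination ordering.

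\paragraph{Organisation}
Section~\ref{sec:prelim} contains notation and standard tools. Section~\ref{sec:tw} proves the main theorem, and Section~\ref{sec:chordal} deals with chordal graphs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graph theory}

Throughout, $G=(V,E)$ has $n$ vertices and maximum degree $\Delta$, and $N(v)$ is the set of neighbours of $v$. Logarithms are in base $2$, and bounds on mixing times assume $n\geq2$.

A tree decomposition of $G$ is a tree whose nodes carry subsets of $V$, called bags, such that each edge lies in a bag and the bags containing any given vertex form a non-empty subtree. The treewidth is at most $t$ if the bags can be taken of size at most $t+1$. In this case every subgraph $H$ also has treewidth at most $t$, and $|E(H)|\leq t|V(H)|$. A graph is chordal if it has no induced cycle of length at least $4$. A chordal graph has a tree decomposition whose bags are cliques~\cite{Gav74}. It also has a perfect elimination ordering, in which the earlier neighbours of each vertex form a clique~\cite{FG65}. We use the following classical fact.

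\begin{proposition}
\label{prop:sep}
For every tree decomposition of $G$ and every non-empty $U\subseteq V$, there is a subset $S$ of $U$, contained in a bag, such that all components of $G[U\setminus S]$ have at most $|U|/2$ vertices.
\end{proposition}
\begin{proof}
Root the tree, and assign each vertex of $U$ to the highest node whose bag contains it. Let $x$ be a lowest node whose subtree receives more than half of $U$, and let $S$ be the intersection of its bag with $U$. Each component of $G[U\setminus S]$ is assigned entirely to the subtree of one child of $x$, or entirely outside the subtree of $x$.
\end{proof}

A $(\deg+2)$-list assignment $L$ gives each vertex $v$ a finite set $L(v)$ of at least $\deg(v)+2$ colours. An $L$-colouring $\sigma$ picks $\sigma(v)\in L(v)$ for every $v$, with different colours on adjacent vertices. We write $\Omega$ for the set of $L$-colourings, which is non-empty by greedy colouring. The set of colours \emph{available} at $v$ is $A_v(\sigma)=L(v)\setminus\sigma(N(v))$. It contains $\sigma(v)$, and its size is at least $|L(v)|-\deg(v)\geq2$.

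\subsection{Markov chains and Glauber dynamics}

A step of the Glauber dynamics draws a uniform vertex $v$ and a uniform colour $c\in L(v)$. If $c\in A_v(\sigma)$, the step is \emph{accepted} and $\sigma$ is replaced by the colouring $\sigma^{v,c}$ which gives $v$ the colour $c$. Otherwise $\sigma$ is kept. The transition matrix $P$ is symmetric, so the uniform distribution $\pi$ on $\Omega$ is stationary. The mixing time is the number of steps needed, from the worst initial state, to come within total variation distance $1/4$ of $\pi$ (see~\cite{LP17}).

Expectations, variances and the norm $\|f\|=(\Ex f^2)^{1/2}$ refer to $\pi$. If we condition on the colours outside a set $U$, then $G[U]$ is coloured uniformly from the lists that remain. These form a $(\deg+2)$-list assignment of $G[U]$, since each neighbour outside $U$ removes at most one colour.

For $f:\Omega\to\mathbb{R}$, let $\Pi_Uf$ be the conditional expectation of $f$ given the colours outside $U$. The operator $\Pi_U$ is an orthogonal projection, and we set
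\[
\cV_U(f)=\|f-\Pi_Uf\|^2 .
\]
This is the average variance of $f$ when only $U$ is resampled. In particular $\cV_V(f)=\Var f$, and for a single vertex,
\begin{equation}
\label{eq:site}
\cV_v(f)=\frac12\,\Ex\Bigg[\frac1{|A_v(\sigma)|}\sum_{c\in A_v(\sigma)}\big(f(\sigma)-f(\sigma^{v,c})\big)^2\Bigg].
\end{equation}
If $U_1,\dots,U_m$ are the components of $G[U]$, they are independent given the colours outside $U$. Hence the projections $\Pi_{U_i}$ commute and their product is $\Pi_U$. Diagonalising them simultaneously gives the Efron--Stein inequality
\begin{equation}
\label{eq:prod}
\cV_U(f)\leq\sum_{i}\cV_{U_i}(f).
\end{equation}

\subsection{Mixing time upper bounds}

Both theorems go through the standard spectral bound below. We include a burn-in argument so that the result does not depend on how long the lists are.

\begin{proposition}
\label{prop:mix}
Let $L$ be a $(\deg+2)$-list assignment and $K\geq1$. If $\Var f\leq K\sum_v\cV_v(f)$ for all $f$, then the mixing time is $\bigO(Kn^3\log n)$.
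\end{proposition}
\begin{proof}
The acceptance probability $a_v=|A_v(\sigma)|/|L(v)|$ does not depend on $\sigma(v)$, and $1\geq a_v\geq2/(\deg(v)+2)\geq1/n$. Therefore
\[
\langle f,(I-P)f\rangle=\frac1n\sum_v\Ex\big[a_v(f-\Pi_vf)^2\big]
\]
lies between $\Var f/(Kn^2)$ and $\|f\|^2$. So on functions of mean zero, the eigenvalues of $P$ are in $[0,1-1/(Kn^2)]$.

Run the chain for $m=3n^3$ steps, and let $R$ be the event that every vertex has an accepted step. Then $\Pr(R)\geq1-n(1-n^{-2})^m\geq7/8$. For $R$ to hold with final state $\eta$, each of the $n$ pairs $(v,\eta(v))$ must be drawn at some step. This has probability at most $m^n\prod_v|L(v)|^{-1}\leq m^n\pi(\eta)$. Conditionally on $R$, the state at time $m$ thus has density at most $2m^n$ with respect to $\pi$. After $r$ more steps its total variation distance to $\pi$ is at most $m^ne^{-r/(Kn^2)}$, which is below $1/8$ for some $r=\bigO(Kn^3\log n)$.
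\end{proof}

The same proof applies to the heat-bath variant, which draws $c$ from $A_v(\sigma)$. There $a_v=1$, and each step draws a given pair $(v,c)$ with conditional probability at most $1/(n|A_v(\sigma)|)\leq1/|L(v)|$.

\section{Graphs of bounded treewidth}
\label{sec:tw}

In this section $G$ has treewidth at most $t$, where $t\geq1$, and $L$ is a $(\deg+2)$-list assignment of $G$.

\begin{theorem}
\label{thm:tw}
The Glauber dynamics on the $L$-colourings of $G$ has mixing time $n^{\bigO(t^2)}$.
\end{theorem}

The theorem follows from a bound on the cost of removing one vertex.

\begin{lemma}
\label{lem:del}
Let $C=16^{t+2}$. For all $v\in U\subseteq V$ and all $f$,
\[
\cV_U(f)\leq C\big(\cV_v(f)+\cV_{U\setminus v}(f)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
We show by induction on $|U|\geq1$ that
\[
\cV_U(f)\leq C^{(t+1)\log|U|}\sum_{v\in U}\cV_v(f).
\]
This is trivial if $|U|=1$. Otherwise, Proposition~\ref{prop:sep} gives a set $S\subseteq U$ of at most $t+1$ vertices such that the components $U_i$ of $G[U\setminus S]$ satisfy $\log|U_i|\leq\log|U|-1$. Applying Lemma~\ref{lem:del} to the vertices of $S$ in turn, and then~\eqref{eq:prod}, we get
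\[
\cV_U(f)\leq C^{t+1}\Big(\sum_{v\in S}\cV_v(f)+\sum_i\cV_{U_i}(f)\Big),
\]
and the induction hypothesis for the sets $U_i$ completes the step. Taking $U=V$, we can apply Proposition~\ref{prop:mix} with $K=n^{4(t+1)(t+2)}$.
\end{proof}

\subsection{Unused colours in a random list colouring}

\begin{lemma}
\label{lem:count}
Colour a graph $H$ uniformly at random from a $(\deg+2)$-list assignment $M$, and let $p_c$ be the probability that no vertex receives the colour $c$. Then
\[
\prod_cp_c\geq4^{-|V(H)|-|E(H)|}.
\]
\end{lemma}
\begin{proof}
Let $s_u=|M(u)|-\deg_H(u)\geq2$. Whatever the colours of the other vertices, the colour of $u$ is uniform on a subset of $M(u)$ of size at least $s_u$. So it avoids $c$ with conditional probability at least $1-1/s_u$, and with certainty if $c\notin M(u)$. Requiring the vertices to avoid $c$ one after the other gives $p_c\geq\prod_{u:\,c\in M(u)}(1-1/s_u)$. Now multiply over all colours:
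\[
\prod_cp_c\geq\prod_u\Big(1-\frac1{s_u}\Big)^{s_u+\deg_H(u)}\geq\prod_u\frac14\cdot2^{-\deg_H(u)}=4^{-|V(H)|-|E(H)|},
\]
where we used $(1-1/s)^s\geq1/4$ and $1-1/s\geq1/2$ for $s\geq2$.
\end{proof}

\begin{corollary}
\label{cor:common}
Let $\sigma,\eta$ be independent uniform $L$-colourings of $G$, and let $\delta=16^{-(t+1)}$. For every vertex $v$,
\[
\Ex\big[\,|A_v(\sigma)\cap A_v(\eta)|\;\big|\;\sigma(v),\eta(v)\big]\geq\delta\,|L(v)|.
\]
\end{corollary}
\begin{proof}
Let $\ell=|L(v)|$ and $H=G[N(v)]$, so that $|V(H)|+|E(H)|\leq(t+1)\ell$. Condition on all the colours of $\sigma$ and $\eta$ outside $N(v)$, which include $\sigma(v)$ and $\eta(v)$. Let $p_c$ and $q_c$ be the conditional probabilities that $c$ is absent from $N(v)$ in $\sigma$ and in $\eta$ respectively. Lemma~\ref{lem:count} applies to both. By independence and the inequality of arithmetic and geometric means, the expected number of common available colours is
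\[
\sum_{c\in L(v)}p_cq_c\geq\ell\Big(\prod_{c\in L(v)}p_cq_c\Big)^{1/\ell}\geq\ell\cdot4^{-2(t+1)}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:del}}

Each term in the lemma is the average, over the colours outside $U$, of the corresponding term for $G[U]$ with its remaining lists. We may therefore assume that $U=V$.

Let $g=\Pi_{V\setminus v}f$. This function depends only on the colour of $v$, and we write $g(c)$ for its value when this colour is $c$. Take independent uniform colourings $\sigma$ and $\eta$. For each colour $c$ available at $v$ in both, we have
\[
\big(g(\sigma)-g(\eta)\big)^2\leq2\big(g(\sigma)-g(c)\big)^2+2\big(g(\eta)-g(c)\big)^2 .
\]
Sum over these colours and take expectations. Using Corollary~\ref{cor:common} on the left and~\eqref{eq:site} on the right,
\begin{align*}
2\delta\,|L(v)|\Var g
&\leq\Ex\Big[|A_v(\sigma)\cap A_v(\eta)|\,\big(g(\sigma)-g(\eta)\big)^2\Big]\\
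&\leq4\,\Ex\sum_{c\in A_v(\sigma)}\big(g(\sigma)-g(c)\big)^2
\;\leq\;8\,|L(v)|\,\cV_v(g).
\end{align*}
Thus $\Var g\leq(4/\delta)\cV_v(g)$. As $I-\Pi_v$ is an orthogonal projection, we also have $\cV_v(g)\leq2\cV_v(f)+2\|f-g\|^2$. Finally $\|f-g\|^2=\cV_{V\setminus v}(f)$, so
\[
\Var f=\|f-g\|^2+\Var g\leq\Big(1+\frac8\delta\Big)\big(\cV_v(f)+\cV_{V\setminus v}(f)\big).
\]
Since $1+8/\delta\leq C$, this proves the lemma, and with it Theorem~\ref{thm:tw}.\qed

\section{Chordal graphs}
\label{sec:chordal}

In this section $G$ is chordal, and all the lists are equal to $\{1,\dots,k\}$.

\begin{theorem}
\label{thm:chordal}
If $\varepsilon>0$ and $k\geq(1+\varepsilon)(\Delta+1)$, then the Glauber dynamics on the $k$-colourings of $G$ has mixing time $n^{\bigO(1+\log(1+1/\varepsilon))}$.
\end{theorem}

Fix $f:\Omega\to\mathbb{R}$. For $X\subseteq\Omega$ write $\|h\|_X^2=|\Omega|^{-1}\sum_{\sigma\in X}h(\sigma)^2$, and let
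\[
D^2=\frac1{|\Omega|}\sum_{(\sigma,\eta)}\big(f(\sigma)-f(\eta)\big)^2,
\]
where the sum is over ordered pairs of colourings that differ at exactly one vertex. By~\eqref{eq:site}, $D^2\leq2k\sum_v\cV_v(f)$.

Given two distinct colours $a$ and $b$, an \emph{$ab$-edge} of a colouring is an edge whose ends have these two colours. For $U\subseteq V$, let $\Omega_U$ be the set of colourings in which no $ab$-edge leaves $U$, and let $T_U$ exchange $a$ and $b$ on all of $U$. Applied to a colouring in $\Omega_U$, it gives a proper colouring with the same $ab$-edges, so $T_U$ is an involution of $\Omega_U$. We measure its effect on $f$ by
\[
\Phi_{ab}(U)=\|f-f\circ T_U\|_{\Omega_U}.
\]
We first bound $\Phi_{ab}$ in terms of $D$, and then the variance in terms of $\Phi_{ab}$.

\subsection{Comparing exchanges with single-vertex moves}

\begin{lemma}
\label{lem:swap}
Let $\beta=1+6/\varepsilon$ and $\gamma=\log(5\beta)$. For all $a\neq b$ and all non-empty $U\subseteq V$, we have $\Phi_{ab}(U)\leq|U|^{1+\gamma}D$.
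\end{lemma}
\begin{proof}
We use induction on $|U|$. If $|U|=1$, then $T_U$ changes at most one vertex and $\Phi_{ab}(U)\leq D$. Otherwise, use Proposition~\ref{prop:sep} to choose a clique $S\subseteq U$. Partition $U$ into sets $U_1,\dots,U_m$, namely the components of $G[U\setminus S]$ and the single vertices of $S$. Each has size at most $|U|/2$.

Let $h=f-f\circ T_U$, and let $X_j$ be the set of colourings in $\Omega_U$ for which at most $j$ vertices of $S$ lie on $ab$-edges. Since $S$ is a clique, $X_2=\Omega_U$. For colourings in $X_0$, no $ab$-edge leaves any $U_i$. So each $T_{U_i}$ permutes $X_0$, and their composition is $T_U$. By the triangle inequality and induction,
\begin{equation}
\label{eq:X0}
\|h\|_{X_0}\leq\sum_i\Phi_{ab}(U_i)\leq|U|\,(|U|/2)^\gamma D.
\end{equation}

Now let $j\in\{1,2\}$ and $s=k-\Delta-1\geq1$. For each $\sigma\in X_j\setminus X_{j-1}$, choose a vertex $u\in S$ on an $ab$-edge, and choose $s$ colours absent from $N(u)\cup\{u\}$. None of these is $a$ or $b$. Giving $u$ any one of them yields a colouring $\eta\in X_{j-1}$, and
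\[
h(\sigma)^2\leq3h(\eta)^2+3\big(f(\sigma)-f(\eta)\big)^2+3\big(f(T_U\sigma)-f(T_U\eta)\big)^2 .
\]
Sum this over all the pairs $(\sigma,\eta)$ just constructed. Each $\sigma$ occurs $s$ times. Each $\eta$ occurs at most $2|S|\leq2(\Delta+1)\leq2s/\varepsilon$ times, because $\sigma$ is determined by $\eta$, $u$ and the old colour of $u$. The pairs $(\sigma,\eta)$ are distinct pairs of colourings differing at one vertex, and so are the pairs $(T_U\sigma,T_U\eta)$. Dividing by $s|\Omega|$ and adding $\|h\|^2_{X_{j-1}}$, we obtain
\[
\|h\|_{X_j}^2\leq\beta\,\|h\|_{X_{j-1}}^2+6D^2.
\]
Applying this twice gives $\Phi_{ab}(U)^2\leq\beta^2\|h\|_{X_0}^2+6(\beta+1)D^2$. With~\eqref{eq:X0},
\[
\Phi_{ab}(U)\leq\beta\big(\|h\|_{X_0}+4D\big)\leq5\beta\,|U|\,(|U|/2)^\gamma D=|U|^{1+\gamma}D.\qedhere
\]
\end{proof}

\subsection{Bounding the variance by exchanges}

Let $v_1,\dots,v_n$ be a perfect elimination ordering, and let $W_i$ be the vertex set of the component of $v_i$ in $G[\{v_i,\dots,v_n\}]$.

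\begin{lemma}
\label{lem:var}
We have $\Var f\leq\sum_{i}\sum_{a<b}\Phi_{ab}(W_i)^2$.
\end{lemma}
\begin{proof}
First, any vertex $w\notin W_i$ with a neighbour in $W_i$ is an earlier neighbour of $v_i$. It is earlier by the definition of $W_i$. If a shortest path from $v_i$ to $w$ through $W_i$ had internal vertices, then the latest of them would have two earlier neighbours on the path. These would be adjacent, and the path would not be shortest.

Let $f_i$ be the conditional expectation of $f$ given the colours of $v_1,\dots,v_i$. Then $\Var f=\sum_i\|f_i-f_{i-1}\|^2$. Fix a colouring $\xi$ of $v_1,\dots,v_{i-1}$, and let $q_a=\Pr(\sigma(v_i)=a\mid\xi)$. We have
\[
\Ex\big[(f_i-f_{i-1})^2\mid\xi\big]=\sum_{a<b:\ q_aq_b>0}q_aq_b\big(f_i(\xi,a)-f_i(\xi,b)\big)^2 .
\]
For a pair in this sum, neither $a$ nor $b$ appears on the earlier neighbours of $v_i$. By the first paragraph, every extension of $\xi$ lies in $\Omega_{W_i}$. So $T_{W_i}$ is a bijection from the extensions of $(\xi,a)$ to those of $(\xi,b)$, and
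\[
f_i(\xi,a)-f_i(\xi,b)=\Ex\big[f-f\circ T_{W_i}\mid\xi,\ \sigma(v_i)=a\big].
\]
By Cauchy--Schwarz and $q_b\leq1$, the term of this pair is at most the conditional expectation given $\xi$ of $(f-f\circ T_{W_i})^2$, taken to be zero outside $\Omega_{W_i}$. Averaging over $\xi$ gives $\|f_i-f_{i-1}\|^2\leq\sum_{a<b}\Phi_{ab}(W_i)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
For $k>2\Delta$, Jerrum~\cite{Jer95} showed that the mixing time on any graph is $\bigO(\frac{k}{k-2\Delta}\,n\log n)$, which is $\bigO(n^2\log n)$. We may thus assume $k\leq2n$. Lemmas~\ref{lem:swap} and~\ref{lem:var} give
\[
\Var f\leq n\binom k2n^{2+2\gamma}D^2\leq8n^{6+2\gamma}\sum_v\cV_v(f).
\]
Since $\gamma\leq5+\log(1+1/\varepsilon)$, the result follows from Proposition~\ref{prop:mix}.
\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{thm:tw} uses treewidth twice, and each use contributes a factor $t$ to the exponent: separators have at most $t+1$ vertices, and neighbourhoods have average degree at most $2t$. For triangle-free graphs the neighbourhoods have no edges, so the same proof works with $\delta=1/16$ and gives mixing time $n^{\bigO(t)}$. It would be interesting to know whether an equally short argument proves Lemma~\ref{lem:del} with an absolute constant on all graphs.

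\begin{thebibliography}{BKMP05}

\bibitem[BKMP05]{BKMP05}
Noam Berger, Claire Kenyon, Elchanan Mossel, and Yuval Peres.
Glauber dynamics on trees and hyperbolic graphs.
\emph{Probability Theory and Related Fields}, 131(3):311--340, 2005.

\bibitem[BCF$^+$26]{BCF26}
Mathews Boban, Xiaoyu Chen, Weiming Feng, Heng Guo, Jingcheng Liu, Kuikui Liu, Xiongxin Yang, and Xinyuan Zhang.
Optimal mixing of Glauber dynamics for multi-spin systems near the tree uniqueness threshold.
arXiv:2612.26738, 2026.

\bibitem[Che23]{Che23}
Zongchen Chen.
Combinatorial approach for factorization of variance and entropy in spin systems.
arXiv:2307.08212, 2023.

\bibitem[EF23]{EF23}
David Eppstein and Daniel Frishberg.
Rapid mixing for the hardcore Glauber dynamics and other Markov chains in bounded-treewidth graphs.
In \emph{ISAAC 2023}. arXiv:2111.03898.

\bibitem[FG65]{FG65}
Delbert Fulkerson and Oliver Gross.
Incidence matrices and interval graphs.
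\emph{Pacific Journal of Mathematics}, 15(3):835--855, 1965.

\bibitem[Gav74]{Gav74}
F\u{a}nic\u{a} Gavril.
The intersection graphs of subtrees in trees are exactly the chordal graphs.
\emph{Journal of Combinatorial Theory, Series B}, 16(1):47--56, 1974.

\bibitem[Hei20]{Hei20}
Marc Heinrich.
Glauber dynamics for colourings of chordal graphs and graphs of bounded treewidth.
arXiv:2010.16158, 2020.

\bibitem[Jer95]{Jer95}
Mark Jerrum.
A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph.
\emph{Random Structures \& Algorithms}, 7(2):157--165, 1995.

\bibitem[LP17]{LP17}
David A. Levin and Yuval Peres.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, second edition, 2017.

\bibitem[Miz26]{Miz26}
Clayton Mizgerd.
The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings.
arXiv:2612.51126, 2026.

\bibitem[Mol19]{Mol19}
Michael Molloy.
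The list chromatic number of graphs with small clique number.
\emph{Journal of Combinatorial Theory, Series B}, 134:264--284, 2019.

\bibitem[PH21]{PH21}
Fran\c{c}ois Pirot and Eoin Hurley.
Colouring locally sparse graphs with the first moment method.
arXiv:2109.15215, 2021.

\bibitem[Var18]{Var18}
Shai Vardi.
Randomly coloring graphs of logarithmically bounded pathwidth.
In \emph{APPROX/RANDOM 2018}.

\bibitem[Vig00]{Vig00}
Eric Vigoda.
Improved bounds for sampling colorings.
\emph{Journal of Mathematical Physics}, 41(3):1555--1569, 2000.

\bibitem[WYZ26]{WYZ26}
Chunyang Wang, Yuichi Yoshida, and Zihan Zhang.
Approximate colorwise tensorization of entropy and optimal mixing of the Wang--Swendsen--Koteck\'y dynamics.
arXiv:2607.10119, 2026.

\end{thebibliography}
\end{document}
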